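\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Divided powers in the \'etale Chow ring]{Divided powers in the \'etale Chow ring of an abelian variety}
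\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian varieties, divided powers, \'etale motivic cohomology, Cartier operator, logarithmic differentials}

\begin{abstract}
Let $A$ be an abelian variety over an algebraically closed field. We prove that the \'etale Chow ring
\[
\CH^*_\et(A)=\bigoplus_{n\geq 0}H^{2n}_\et(A,\Z(n))
\]
has divided powers, with no prime inverted and no torsion discarded. In characteristic $p$ the same holds for $\bigoplus_n H^{2n}(A,\Z_p(n))$. This answers a question of Kahn: in characteristic $2$ the square of a divisor always vanishes in $H^2(A,\nu(2))$. For every prime $p$, we also show that divided powers fail to exist over some separably closed field of characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Divided powers away from the characteristic}

Let $R=\bigoplus_{n\geq0}R^n$ be a commutative graded ring. We say that $R$ \emph{has divided powers} if the ideal $R^{>0}$ carries a divided power structure $(\gamma_r)$ with $\gamma_r(R^n)\subset R^{rn}$. The even part of an exterior algebra is the basic example. Thus the even $\ell$-adic cohomology of an abelian variety $A$ over an algebraically closed field $k$ has divided powers, for $\ell$ invertible in $k$.

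The intersection product on the Chow ring of $A$ has no divided powers in general. By a theorem of Engel, de Gaay Fortman and Schreieder \cite{EGS}, the class $\theta^{g-1}/(g-1)!$ is not algebraic on a very general principally polarized complex abelian variety of dimension $g\geq4$. For earlier counterexamples over non-closed fields see \cite{Esnault}, and for the Pontryagin product see \cite{MP}. The \emph{\'etale Chow groups} $\CH^n_\et(A)=H^{2n}_\et(A,\Z(n))$ agree rationally with the Chow groups, and Kahn showed that they behave better.

\begin{theorem}[{\cite[Proposition 1.1]{Kahn}}]\label{thm:Kahn}
Let $x\in\CH^n_\et(A)$ with $n\geq1$. Then $x^r$ is divisible by the largest divisor of $r!$ which is invertible in $k$.
\end{theorem}

In the same paper Kahn constructs divided powers on $\CH^*_\et(A)$ away from the characteristic and up to $2$-torsion. For this it suffices that $k$ be separably closed.

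\subsection{The obstruction at the characteristic}

Suppose that $k$ has characteristic $p>0$. By a theorem of Geisser and Levine \cite{GL}, the group $\CH^n_\et(A)/p$ embeds into $H^n(A,\nu(n))$, where $\nu(n)=\Omega^n_{\log}$ is the \'etale sheaf of logarithmic forms. This sheaf is cut out by the Cartier operator $C$ on closed forms \cite[\S1]{Milne}:
\begin{equation}\label{eq:Cartier}
0\to\nu(n)\to Z\Omega^n\xrightarrow{1-C}\Omega^n\to0 .
\end{equation}

The groups $H^m(A,\nu(n))$ do not form an exterior algebra, and they need not inject into de Rham cohomology. Likewise $H^{2n}(A,\Z_p(n))$ can have torsion, given by the points of a unipotent group \cite{IR}. In \cite[Appendix B.1]{Kahn}, Kahn raises the problem of whether $\bigoplus_nH^{2n}(A,\Z_p(n))$ has divided powers and, more generally, of what happens when $p$ is not inverted. He singles out the first case.

\begin{question}[{\cite[Question B.1]{Kahn}}]\label{q:Kahn}
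Over an algebraically closed field of characteristic $2$, can the class $x\in H^1(A,\nu(1))$ of a divisor on an abelian variety satisfy $x^2\neq0$ in $H^2(A,\nu(2))$?
\end{question}

He observes that this forces $\dim A\geq3$. Our first result, proved in Section~\ref{sec:imperfect}, shows that such an obstruction does occur over separably closed fields, in every characteristic. For $p=2$ it occurs in dimension $3$.

\begin{theorem}\label{thm:imperfect}
Let $p$ be a prime and $g\geq2p-1$. There are a separably closed field $K$ of characteristic $p$, an abelian variety $A$ of dimension $g$ over $K$, and a line bundle $L$ on $A$ defining a principal polarization, such that
\[
c_1(L)^p\neq0\quad\text{in }H^p(A,\nu(p)).
\]
In particular $c_1(L)^p$ is divisible by $p$ neither in $\CH^p_\et(A)$ nor in $H^{2p}(A,\Z_p(p))$.
\end{theorem}

\subsection{Divided powers at all primes}

Over an algebraically closed field there is no obstruction at any prime. This is our main theorem.

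\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety over an algebraically closed field $k$. Then $\CH^*_\et(A)$ has divided powers. If $k$ has characteristic $p>0$, then so does $\bigoplus_{n\geq0}H^{2n}(A,\Z_p(n))$.
\end{theorem}

\begin{remark}
At odd primes the construction involves no choice. At the prime $2$ it uses a basis of $H^1(A,\F_2)$, or of $H^1_\dR(A)$ in characteristic $2$, and we do not claim that it is functorial in $A$. The proof does not use Theorem~\ref{thm:Kahn}.
\end{remark}

\begin{proof}[Sketch of the proof]
\begin{enumerate}
\item It suffices to construct, for each prime $\ell$, one operation ``$x^\ell/\ell$'' which obeys the expected rules (Lemmas~\ref{lem:criterion} and~\ref{lem:glue}).
\item A class in $H^m(A,\Z/p(n))$ which vanishes in de Rham cohomology lifts to an integral torsion class (Proposition~\ref{prop:lift}). Together with the action of $[-1]$, this settles all odd primes.
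\item For $\ell=2$, a null-homotopy of $x^2$ modulo $2$ determines a class ``$x^2/2$''. In an $E_\infty$-algebra whose cohomology is an exterior algebra, a basis of $H^1$ determines such null-homotopies. They are preserved by morphisms which permute and rescale the basis (Proposition~\ref{prop:exterior}).
\item By \eqref{eq:Cartier}, the algebra $\bigoplus_nR\Gamma(A,\nu(n))[-n]$ is the homotopy limit of four algebras with exterior cohomology. Kraft's classification of the group schemes $A[p]$ provides bases which all four transition maps permute and rescale (Proposition~\ref{prop:monomial}). Hence the null-homotopies glue.\qedhere
\end{enumerate}
\end{proof}

In particular, the answer to Question~\ref{q:Kahn} is no.

\begin{corollary}\label{cor:main}
Let $A$ be an abelian variety over an algebraically closed field $k$.
\begin{enumerate}
\item For $x\in\CH^n_\et(A)$ with $n\geq1$, the class $x^r$ is divisible by $r!$.
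\item If $k$ has characteristic $2$, every class in $H^a(A,\nu(b))$ with $a+b\geq2$ has square zero.
\item The Chern character of line bundles lifts to a homomorphism $\mathrm{Pic}(A)\to\CH^*_\et(A)^\times$. In particular, the kernel of the Fourier transform lifts to $\CH^*_\et(A\times\hat A)$.
\end{enumerate}
\end{corollary}

\section{\'Etale motivic cohomology and divided powers}

Cohomology of schemes is always taken in the \'etale topology.

\subsection{\'Etale motivic cohomology}

Let $X$ be smooth over a perfect field. We write $\Z(n)$ for the \'etale sheafification of the motivic complex of weight $n\geq0$, and we put
\[
R\Gamma(X,\Z_{(\ell)}(n))=R\Gamma(X,\Z(n))\otimes\Z_{(\ell)},\qquad R\Gamma(X,\Z_\ell(n))=R\varprojlim_rR\Gamma(X,\Z/\ell^r(n)).
\]
The complexes $\Z(n)$ form a graded $E_\infty$-algebra over $\Z$, see for instance \cite{Spitzweck}. For each of the rings $\Lambda=\Z,\Z_{(\ell)},\Z_\ell,\Z/\ell$ we therefore have an $E_\infty$-algebra
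\[
\cA(X,\Lambda)=\bigoplus_{n\geq0}R\Gamma(X,\Lambda(n)).
\]
For the first three rings, its reduction modulo $\ell$ is $\cA(X,\Z/\ell)$.

If $\ell$ is invertible on $X$, then $\Z/\ell(n)\simeq\mu_\ell^{\otimes n}$ by \cite[Theorem 10.2]{MVW}. In characteristic $p$, the map $\mathrm{dlog}$ on symbols induces
\begin{equation}\label{eq:GL}
\Z/p^r(n)\simeq W_r\Omega^n_{\log}[-n]
\end{equation}
by \cite[\S8]{GL}. Both identifications are multiplicative. Modulo a prime they are automatically equivalences of graded $E_\infty$-algebras. Indeed, the graded complexes whose weight $n$ part is concentrated in degree $0$, respectively in degree $n$, form an ordinary symmetric monoidal category.

\subsection{A criterion for divided powers}

Let $\ell$ be a prime, let $R$ be a commutative graded $\Z_{(\ell)}$-algebra and let $I=R^{>0}$. In the ring of Witt vectors of length two, consider the ideal
\[
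E(R)=\ker\big(F\colon W_2(R)\to R\big)=\{(x,-y)\mid x^\ell=\ell y\}.
\]
For $e\in E(R)$ we have $V(a)e=V(aF(e))=0$. So $E(R)$ is a module over $R=W_2(R)/VR$, with $a\cdot(x,-y)=(ax,-a^\ell y)$. The first coordinate $\pi\colon E(R)\to R$ is $R$-linear, and
\begin{equation}\label{eq:symm}
\pi(e)\cdot e'=ee'=\pi(e')\cdot e\qquad\text{for }e,e'\in E(R).
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that there is an $R$-linear map $w\colon I\to E(R)$ of the form $w(x)=(x,-\delta(x))$, with $\delta(R^n)\subset R^{\ell n}$. Then $R$ has divided powers.
\end{lemma}

\begin{proof}
That $w$ is an $R$-linear map to $E(R)$ means that
\begin{equation}\label{eq:delta}
\begin{gathered}
\ell\delta(x)=x^\ell,\qquad\delta(ax)=a^\ell\delta(x),\\
\delta(x+y)=\delta(x)+\delta(y)+\sum_{0<i<\ell}\frac1\ell\binom{\ell}{i}x^iy^{\ell-i}
\end{gathered}
\end{equation}
for $a\in R$ and $x,y\in I$. By \cite[Tag 07GS]{Stacks}, for any map $\delta\colon I\to I$ with these properties there is a divided power structure with $\gamma_\ell=\delta/(\ell-1)!$. If $r=\sum r_i\ell^i$ with $0\leq r_i<\ell$, then $\gamma_r(x)$ is a unit multiple of $\prod_i(\delta^{\circ i}(x))^{r_i}$. Hence $\gamma_r(R^n)\subset R^{rn}$.
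\end{proof}

\begin{lemma}\label{lem:glue}
Let $R$ be a commutative graded ring. If $R\otimes\Z_{(\ell)}$ has divided powers for every prime $\ell$, then so does $R$.
\end{lemma}

\begin{proof}
Fix $r\geq1$. The exact sequence of flat modules
\[
0\to\Z\to\Z[1/r!]\oplus\bigoplus_{\ell\leq r}\Z_{(\ell)}\to\bigoplus_{\ell\leq r}\Q\to0
\]
stays exact after tensoring with $R$. For $x\in R^{>0}$, the element $x^r/r!\in R[1/r!]$ and the elements $\gamma_r(x)\in R\otimes\Z_{(\ell)}$ agree in $R\otimes\Q$. They therefore come from a unique element of $R$, which induces the given $\gamma_r(x)$ at every prime. The axioms and the homogeneity can be checked after localization.
\end{proof}

\section{Differentials on abelian varieties}

In this section $A$ is an abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{The Hodge filtration and the conjugate filtration}

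We regard the de Rham complex $\Omega^\bullet$ of $A$ as a complex of sheaves of $\F_p$-vector spaces. For $n\in\Z$ let $F^n=\Omega^{\geq n}$ and $G_n=\tau_{\leq n}\Omega^\bullet$. The projection and the Cartier operator give maps of complexes
\[
\pr\colon F^n\to\Omega^n[-n],\qquad C\colon G_n\to\Omega^n[-n].
\]
Both filtrations and both maps are multiplicative. The maps induce quasi-isomorphisms on $F^n/F^{n+1}$ and on $G_n/G_{n-1}$, respectively.

We use the following facts from \cite[\S2.5]{BBM}. The crystalline cohomology $M^*=H^*_{\mathrm{crys}}(A/W(k))$ is the exterior algebra on the free module $M^1$, and $M^*/p=H^*_\dR(A)$. The module $M^1$ is a Dieudonn\'e module, so its Frobenius $\varphi$ satisfies $pM^1\subset\varphi(M^1)$. The Hodge cohomology of $A$ is the exterior algebra on $H^1(A,\cO)\oplus H^0(A,\Omega^1)$, and it has the same dimension as $H^*_\dR(A)$. In particular the spectral sequences of both filtrations degenerate. We can thus identify $H^m(A,F^n)$ and $H^m(A,G_n)$ with subspaces $F^nH^m$ and $G_nH^m$ of $H^m_\dR(A)$.

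The space $H^1_\dR(A)$, with its two filtrations and the Cartier isomorphism between their graded pieces, is an $F$-zip in the sense of Moonen and Wedhorn. Over an algebraically closed field every $F$-zip is isomorphic to a standard one, defined by a permutation \cite[Theorem 4.4]{MW}. In our case this goes back to Kraft \cite{Kraft} and says the following.

\begin{proposition}[Kraft, Moonen--Wedhorn]\label{prop:Kraft}
There are a basis $e_1,\dots,e_{2g}$ of $H^1_\dR(A)$, integers $a_i,b_i\in\{0,1\}$ and a permutation $\rho$ such that:
\begin{itemize}
\item $F^nH^1$ is spanned by the $e_i$ with $a_i\geq n$;
\item $G_nH^1$ is spanned by the $e_i$ with $b_i\leq n$;
\item the image of $e_i\in G_{b_i}H^1$ under $C$ equals the image of $e_{\rho(i)}\in F^{a_{\rho(i)}}H^1$ under $\pr$.
\end{itemize}
\end{proposition}

\subsection{Logarithmic forms as a homotopy limit}

Let $\cB_F$, $\cB_G$, $\cB_\dR$ and $\cB_\Hdg$ be the direct sums over $n\in\Z$ of
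\[
R\Gamma(A,F^n),\quad R\Gamma(A,G_n),\quad R\Gamma(A,\Omega^\bullet)\quad\text{and}\quad R\Gamma(A,\Omega^n[-n]),
\]
respectively. These are the derived global sections of sheaves of commutative differential graded algebras. We obtain a diagram of $E_\infty$-algebras over $\F_p$
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\cB_F\ar[r]\ar[d,"\pr"']&\cB_\dR\\
\cB_\Hdg&\cB_G.\ar[l,"C"]\ar[u]
\end{tikzcd}
\end{equation}
The next statement is familiar from the theory of $F$-gauges, cf.\ \cite{FJ,Bhatt}.

\begin{proposition}\label{prop:limit}
The $E_\infty$-algebra $\cA(A,\Z/p)$ is the homotopy limit of \eqref{eq:diagram}.
\end{proposition}

\begin{proof}
The inclusions of $\nu(n)[-n]$ into $F^n$ and $G_n$ are multiplicative. They induce the same map to $\Omega^\bullet$ and the same map to $\Omega^n[-n]$. By \eqref{eq:GL} we get a morphism from $\cA(A,\Z/p)$ to the homotopy limit.

In weight $n$, the homotopy limit is computed by the fibre of $F^n\oplus G_n\to\Omega^\bullet\oplus\Omega^n[-n]$. We have $F^n+G_n=\Omega^\bullet$ and $F^n\cap G_n=Z\Omega^n[-n]$. So this is also the fibre of $1-C\colon Z\Omega^n[-n]\to\Omega^n[-n]$. It vanishes for $n<0$, and it is $\nu(n)[-n]$ for $n\geq0$ by \eqref{eq:Cartier}.
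\end{proof}

\begin{definition}
Let $\cB$ be an $E_\infty$-algebra over $\F_p$. An \emph{exterior basis} of $\cB$ is a family $u_1,\dots,u_r\in H^1(\cB)$ with $u_i^2=0$ such that the monomials $u_I=\prod_{i\in I}u_i$, for $I\subset\{1,\dots,r\}$, form a basis of $H^*(\cB)$ over $H^0(\cB)$.

Let $\cB$ and $\cB'$ have exterior bases $(u_i)$ and $(u_i')$. A morphism $\cB\to\cB'$ is \emph{monomial} if it sends $u_i$ to $c_iu'_{\rho(i)}$, for some bijection $\rho$ and some $c_i\in H^0(\cB')$.
\end{definition}

\begin{proposition}\label{prop:monomial}
The four algebras in \eqref{eq:diagram} have exterior bases for which all four arrows are monomial.
\end{proposition}

\begin{proof}
We record the weight by a variable $\tau$. Then $H^*(\cB_\dR)=H^*_\dR(A)[\tau^{\pm1}]$, and this ring contains
\[
H^*(\cB_F)=\bigoplus_nF^nH^*\,\tau^n\qquad\text{and}\qquad H^*(\cB_G)=\bigoplus_nG_nH^*\,\tau^n .
\]
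Choose $e_i,a_i,b_i$ and $\rho$ as in Proposition~\ref{prop:Kraft}. The $e_i$ are an exterior basis of $\cB_\dR$. The classes $\bar e_i=\pr(e_i\tau^{a_i})$ are an exterior basis of $\cB_\Hdg$, and $C(e_i\tau^{b_i})=\bar e_{\rho(i)}$.

Since $\pr$ and $C$ are multiplicative, the monomials $e_I$ with $\sum_{i\in I}a_i=n$ give a basis of $F^nH^*/F^{n+1}H^*$, and those with $\sum_{i\in I}b_i=n$ give a basis of $G_nH^*/G_{n-1}H^*$. Hence the $e_i\tau^{a_i}$ are an exterior basis of $\cB_F$, where $H^0(\cB_F)=k[\tau^{-1}]$. Likewise the $e_i\tau^{b_i}$ are an exterior basis of $\cB_G$, where $H^0(\cB_G)=k[\tau]$. The arrows are monomial for these bases.
\end{proof}

\subsection{Classes which vanish in de Rham cohomology}

Let $\cN^n\subset W\Omega^\bullet$, for $n\geq0$, be the Nygaard filtration on the de Rham--Witt complex, and let $\varphi_n=\varphi/p^n\colon\cN^n\to W\Omega^\bullet$. The filtration is multiplicative, $\cN^0=W\Omega^\bullet$ and $p\cN^n\subset\cN^{n+1}$. By \cite[Lemma 8.2 and Proposition 8.4]{BMS} and \eqref{eq:GL} there are exact triangles
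\begin{gather}
R\Gamma(A,\cN^{n+1})\to R\Gamma(A,\cN^n)\xrightarrow{\varphi_n\bmod p}R\Gamma(A,G_n),\label{eq:N1}\\
R\Gamma(A,\Z_p(n))\to R\Gamma(A,\cN^n)\xrightarrow{\varphi_n-1}R\Gamma(A,W\Omega^\bullet).\label{eq:N2}
\end{gather}
The first map in \eqref{eq:N2} is induced by the inclusion of the logarithmic forms. The following lemma is a standard part of the theory of Mazur, Ogus and Nygaard. For abelian varieties its proof is short.

\begin{lemma}\label{lem:Nygaard}
The map $H^m(A,\cN^n)\to M^m$ is injective, and its image is $\{y\in M^m\mid\varphi(y)\in p^nM^m\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:N1} and induction on $n$, it suffices to show that $\varphi_n\colon H^m(A,\cN^n)\to G_nH^m$ is surjective for all $m$ and $n$.

For $(m,n)=(1,0)$ this is the surjectivity of $M^1\to H^1(A,\cO)$. For $(m,n)=(1,1)$, let $z\in M^1$ and write $pz=\varphi(y)$. By \eqref{eq:N1} the class $y$ lifts to $H^1(A,\cN^1)$, and $\varphi_1$ sends any lift to $z$.

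In general, $G_nH^m$ is spanned by products of $m$ elements of $H^1_\dR(A)$ of which $j\leq n$ lie outside $G_0H^1$. By multiplicativity, such a product is the reduction of $\varphi_j(y)=\varphi_n(p^{n-j}y)$ for some $y\in H^m(A,\cN^j)$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $x\in H^m(A,\Z/p(n))$ be a class whose image in $H^m_\dR(A)$ is zero. Then $x$ is the reduction of a torsion class in $H^m(A,\Z(n))$.
\end{proposition}

\begin{proof}
We reduce \eqref{eq:N2} modulo $p$. Put $N=H^m(A,\cN^n)\subset M^m$. The cohomology of $\cN^n$ is torsion free by Lemma~\ref{lem:Nygaard}, so $H^m(A,\cN^n/p)=N/pN$. Let $y\in N$ represent the image of $x$. By assumption $y\in pM^m$. Moreover $\varphi_n(y)\equiv y$ modulo $pM^m$, so $\varphi(y)\in p^{n+1}M^m$. By Lemma~\ref{lem:Nygaard} again, $y\in pN$.

It follows that $x$ is the boundary of a class in $H^{m-1}_\dR(A)$. Lift this class to $z\in M^{m-1}$. Then $x$ is the reduction of the boundary $\partial z\in H^m(A,\Z_p(n))$. Since $k$ is algebraically closed, $\varphi_n-1$ is surjective on the isocrystal $M^{m-1}[1/p]$. Hence $p^r\partial z=0$ for some $r$, and $\partial z$ is the Bockstein of a class in $H^{m-1}(A,\Z/p^r(n))$. The Bockstein of the same class in $H^m(A,\Z(n))$ is torsion and reduces to $x$.
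\end{proof}

\section{Null-homotopies of squares}

In this section $\cB$ is an $E_\infty$-algebra over $\F_2$. Refining a product by means of a null-homotopy of a Steenrod square is a classical device in topology, see \cite{Browder}. Derived commutative algebras with exterior cohomology are also studied by Petrov \cite{Petrov}, who describes an obstruction to their formality.

\subsection{Definition and rules}

The Picard space of $D(\F_2)$ is the discrete group $\Z$, so $\bigoplus_{m\geq0}\cB[m]$ is canonically a graded $E_\infty$-algebra. Let $\Pi^m$ be the fundamental groupoid of the underlying space of $\cB[m]$. Its isomorphism classes form $H^m(\cB)$, and every object has automorphism group $H^{m-1}(\cB)$. We have a sum $\Pi^m\times\Pi^m\to\Pi^m$ and a product $\Pi^m\times\Pi^{m'}\to\Pi^{m+m'}$. Automorphisms $a$ of $x$ and $b$ of $y$ induce the automorphism $ay+xb$ of $xy$.

For $x\in\Pi^m$, the commutativity constraint on $x\cdot x$ is an element $Q(x)\in H^{2m-1}(\cB)$. This is the Steenrod operation $x\cup_1x$. It is additive and satisfies the Cartan formula \cite{May}
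\begin{equation}\label{eq:Cartan}
Q(xy)=Q(x)y^2+x^2Q(y).
\end{equation}

Consider polynomial expressions in objects $x_1,\dots,x_r$. We call an isomorphism between two such expressions \emph{structural} if it is built from the associativity, commutativity, unit and distributivity constraints and from the isomorphisms $x\cdot0\cong0$ and $1+1\cong0$.

\begin{lemma}\label{lem:coherence}
If $Q(x_1)=\dots=Q(x_r)=0$, then any two structural isomorphisms between the same two expressions are equal.
\end{lemma}

\begin{proof}
The objects $x_i$ define a morphism to $\bigoplus_m\cB[m]$ from the free graded $E_\infty$-algebra
\[
\mathcal S=\bigoplus_{n_1,\dots,n_r\geq0}C_*(B\Sigma_{n_1}\times\dots\times B\Sigma_{n_r};\F_2).
\]
Both isomorphisms are defined in $\mathcal S$, so they differ by the image of an element of $\pi_1\mathcal S$. The first homology of a product of symmetric groups is generated by transpositions. The class of a transposition in the $i$-th factor maps to a monomial times $Q(x_i)$.
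\end{proof}

We need two structural isomorphisms,
\[
\mu\colon(xy)^2\to x^2y^2\qquad\text{and}\qquad\alpha\colon(x+y)^2\to x^2+y^2 .
\]
The first exchanges the two middle factors. The second expands the square and then uses $xy+yx\cong xy+xy\cong0$.

\begin{definition}
For $x\in\Pi^m$, let $\cT(x)$ be the set of isomorphisms $x^2\to0$.
\end{definition}

The set $\cT(x)$ is either empty or a torsor under $H^{2m-1}(\cB)$. We write the action as $s+a$. An automorphism $a$ of $x$ induces the automorphism $2ax=0$ of $x^2$. So $\cT(x)$ depends, up to canonical bijection, only on the class of $x$ in $H^m(\cB)$. For $s\in\cT(x)$, $t\in\cT(y)$ and a homogeneous class $z$ we define
\begin{align*}
s\oplus t&\colon(x+y)^2\xrightarrow{\alpha}x^2+y^2\xrightarrow{s,\,t}0+0\cong0,\\
z\cdot s&\colon(zx)^2\xrightarrow{\mu}z^2x^2\xrightarrow{s}z^2\cdot0\cong0,
\end{align*}
where $x$ and $y$ have the same degree in the first line. By naturality of $\alpha$ and $\mu$, these operations are well defined on cohomology classes. They commute with morphisms of $E_\infty$-algebras. We write $0\in\cT(0)$ for the isomorphism $0\cdot0\cong0$.

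\begin{lemma}\label{lem:rules}
Let $s\in\cT(x)$ and $t\in\cT(y)$, and let $z,z'$ be homogeneous classes.
\begin{enumerate}
\item We have $z\cdot(z'\cdot s)=(zz')\cdot s$, \ $x\cdot t=y\cdot s$, \ $0\cdot s=0$, and $z\cdot(s+a)=z\cdot s+z^2a$.
\item Suppose that $Q$ vanishes on all classes involved. Then $\oplus$ is associative and commutative with unit $0$, and
\[
z\cdot(s\oplus t)=z\cdot s\oplus z\cdot t,\qquad(z+z')\cdot s=z\cdot s\oplus z'\cdot s,
\]
whenever the sums are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Mac Lane's coherence theorem, $\mu$ makes $x\mapsto x^2$ a symmetric monoidal functor for the product. Passing to the underlying pointed space is lax symmetric monoidal for the smash product. So a product with a factor $0$ has a distinguished isomorphism to $0$, which is natural in the other factors and compatible with associativity and commutativity. This gives the first identity, and it shows that $x\cdot0=0$ in $\cT(0)$. It also shows that $x\cdot t$ and $y\cdot s$ are both equal to
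\[
(xy)^2\xrightarrow{\mu}x^2y^2\xrightarrow{s,\,t}0\cdot0\cong0 .
\]
Taking $y=0$ and $t=0$ we get $0\cdot s=x\cdot0=0$. The last identity is the formula for the product of automorphisms.

(2) Consider the last identity. By Lemma~\ref{lem:coherence}, the structural isomorphisms
\begin{gather*}
((z+z')x)^2\cong(zx+z'x)^2\xrightarrow{\alpha}(zx)^2+(z'x)^2\xrightarrow{\mu}z^2x^2+z'^2x^2,\\
((z+z')x)^2\xrightarrow{\mu}(z+z')^2x^2\xrightarrow{\alpha}(z^2+z'^2)x^2\cong z^2x^2+z'^2x^2
\end{gather*}
are equal. The last two arrows of the second line are natural in the object $x^2$, so they commute with $s\colon x^2\to0$. It remains to compare two structural isomorphisms $(z+z')^2\cdot0\to0$, and these agree by Lemma~\ref{lem:coherence}.

For the other distributive law, Lemma~\ref{lem:coherence} identifies the two structural isomorphisms $(z(x+y))^2\to z^2x^2+z^2y^2$. One then uses that $z^2(x^2+y^2)\cong z^2x^2+z^2y^2$ is natural in $x^2$ and $y^2$. In the same way, Lemma~\ref{lem:coherence} shows that $\alpha$ is compatible with the associativity, commutativity and unit constraints of the sum. These constraints are natural, which gives the assertions on $\oplus$.
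\end{proof}

\subsection{Exterior algebras}

The operation $Q$ need not vanish in degree $1$. This is why the next construction uses a basis.

\begin{proposition}\label{prop:exterior}
An exterior basis of $\cB$ determines elements $\sigma(x)\in\cT(x)$, for all $x\in H^m(\cB)$ with $m\geq2$, such that:
\begin{enumerate}
\item $\sigma(x+y)=\sigma(x)\oplus\sigma(y)$;
\item $\sigma(zx)=z\cdot\sigma(x)$ for $z\in H^j(\cB)$ with $j\neq1$;
\item $f(\sigma(x))=\sigma(f(x))$ for every monomial morphism $f\colon\cB\to\cB'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operation $Q$ vanishes on $H^0(\cB)$ because $H^{-1}(\cB)=0$. By \eqref{eq:Cartan} and $u_i^2=0$, it vanishes on $H^m(\cB)$ for $m\geq2$. So Lemma~\ref{lem:rules}(2) applies to all classes of degree different from $1$.

Choose any $s_i\in\cT(u_i)$. For a set $I$ with at least two elements and for $i\in I$, put
\[
\sigma_I=u_{I\setminus\{i\}}\cdot s_i\in\cT(u_I).
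\]
By Lemma~\ref{lem:rules}(1), this is independent of $s_i$ because $u_{I\setminus\{i\}}^2=0$, and it is independent of $i$ because $u_j\cdot s_i=u_i\cdot s_j$. We define
\[
\sigma\Big(\sum_{|I|=m}b_Iu_I\Big)=\bigoplus_{|I|=m}b_I\cdot\sigma_I,\qquad b_I\in H^0(\cB).
\]
Property (1) follows from Lemma~\ref{lem:rules}(2).

By the same lemma it suffices to prove (2) for $x=bu_I$ and $z=cu_J$. For every $i\in I$ we have
\[
z\cdot\sigma(x)=(bc\,u_Ju_{I\setminus\{i\}})\cdot s_i .
\]
If $I\cap J=\emptyset$, this is $bc\cdot\sigma_{I\cup J}=\sigma(zx)$. If $j\in I\cap J$, choose $i\neq j$. Then the right hand side is $0\cdot s_i=0=\sigma(0)$.

For (3) let $f(u_i)=c_iu'_{\rho(i)}$. We have $f(\sigma_I)=f(u_{I\setminus\{i\}})\cdot f(s_i)$. As the first factor has square zero, we may replace $f(s_i)$ by any other element of $\cT(f(u_i))$, for instance by $c_i\cdot s'_{\rho(i)}$. This gives $f(\sigma_I)=(\prod_{i\in I}c_i)\cdot\sigma'_{\rho(I)}=\sigma(f(u_I))$. The general case follows from (1) and (2).
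\end{proof}

\subsection{Halving a square}

Let $\cA$ be an $E_\infty$-algebra over $\Z$ and let $\cB=\cA\otimes\F_2$. We write $x\mapsto\bar x$ for the reduction and $\beta\colon H^{m-1}(\cB)\to H^m(\cA)$ for the Bockstein.

\begin{lemma}\label{lem:half}
To $x\in H^{2n}(\cA)$ and $s\in\cT(\bar x)$ one can attach a class $\delta(x,s)\in H^{4n}(\cA)$, in such a way that
\begin{align*}
2\delta(x,s)&=x^2,&\delta(x+y,s\oplus t)&=\delta(x,s)+\delta(y,t)+xy,\\
\delta(x,s+a)&=\delta(x,s)+\beta(a),&\delta(zx,\bar z\cdot s)&=z^2\delta(x,s).
\end{align*}
Here $z$ is any class of even degree.
\end{lemma}

\begin{proof}
The sum $\bigoplus_n\cA[2n]$ is a graded $E_\infty$-algebra over $\Z$, so in even degrees $\cA$ has groupoids with a sum and a product as above. Let $v,v'$ be objects of the same degree and let $f\colon\bar v\to\bar v'$ be an isomorphism. Represent $\cA$ by a complex of torsion free groups. Then $v$ and $v'$ are cocycles, and $f$ is the reduction of a cochain $h$ such that $v-v'-dh$ is divisible by $2$. Let $\partial f$ be the class of the cocycle $(v-v'-dh)/2$.

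This class is well defined, it is natural in the complex $\cA$, and $2\partial f=v-v'$. It is additive for composition and for sums of isomorphisms. It vanishes if $f$ is the reduction of an isomorphism $v\to v'$, and on automorphisms it is $\beta$. Naturality with respect to multiplication by an object $z$ gives $\partial(\bar zf)=z\,\partial f$.

Put $\delta(x,s)=\partial s$. The properties above show that this depends only on the class of $x$, and they give the two formulas on the left. The last formula follows because $\mu$ lifts to $\cA$. For the sum formula we need $\partial\alpha=xy$. By naturality we may check this in the free graded $E_\infty$-algebra over $\Z$ on $x$ and $y$. There $\pi_0=\Z[x,y]$ is torsion free, and $2\partial\alpha=2xy$.
\end{proof}

\section{Divided powers on abelian varieties}

In Sections~\ref{sec:odd} and~\ref{sec:two}, $A$ is an abelian variety over an algebraically closed field $k$ of characteristic $p\geq0$. We fix a prime $\ell$, we let $\Lambda$ be $\Z_{(\ell)}$ or $\Z_\ell$, and we put
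\[
R=\bigoplus_{n\geq0}H^{2n}(A,\Lambda(n)),\qquad I=R^{>0}.
\]

\subsection{Divided powers at odd primes}\label{sec:odd}

\begin{proposition}\label{prop:odd}
If $\ell$ is odd, then $R$ has divided powers.
\end{proposition}

\begin{proof}
Let $H^*$ be $H^*_\dR(A)$ if $\ell=p$, and $H^*(A,\F_\ell)$ otherwise. In the second case fix an isomorphism $\mu_\ell\cong\F_\ell$. In both cases $H^*$ is an exterior algebra, $[-1]^*$ acts on $H^m$ by $(-1)^m$, and we have multiplicative maps
\[
\mathrm{cl}\colon H^m(A,\Z/\ell(n))\to H^m .
\]
Every element of the kernel of $\mathrm{cl}$ is the reduction of a torsion class. For $\ell=p$ this is Proposition~\ref{prop:lift}, and otherwise the kernel is zero. Write $R=R^+\oplus R^-$ for the eigenspaces of $[-1]^*$, put $I^+=I\cap R^+$, and let $T\subset R$ be the torsion subgroup.

\medskip\noindent\textbf{Step 1: $R^+$ is torsion free.}
A class in $R^+\cap R^n$ killed by $\ell$ is the Bockstein of some $y\in H^{2n-1}(A,\Z/\ell(n))$. After averaging, $y$ is fixed by $[-1]^*$. Then $\mathrm{cl}(y)=0$, so $y$ lifts and its Bockstein vanishes. It follows that $T\subset R^-$ and $T\cdot R^-=0$.

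\medskip\noindent\textbf{Step 2: The map $w$ on $I^+$.}
Let $x\in I^+$ be homogeneous. Then $\mathrm{cl}(\bar x)^\ell=0$, so $x^\ell\in\ell R+T$. Projecting to $R^+$ gives $x^\ell\in\ell R^+$. The same then holds for every $x\in I^+$. By Step 1, the $R^+$-linear map $\pi\colon E(R^+)\to R^+$ is injective, and we have just seen that its image contains $I^+$. We define $w$ on $I^+$ as its inverse.

\medskip\noindent\textbf{Step 3: The map $w$ on $R^-$.}
For homogeneous $x\in R^-$ we have $\mathrm{cl}(\bar x)=0$. So every $x\in R^-$ can be written as $x=\ell y+t$ with $y\in R^-$ and $t\in T$. Put
\[
\delta(x)=\ell^{\ell-1}y^\ell,\qquad w(x)=(x,-\delta(x)).
\]
The element $y$ is unique modulo $T$, and $T\cdot R^-=0$, so this is well defined. For the same reason we may replace $x$ by $\ell y$ in any product of at least two elements of $R^-$. The identities \eqref{eq:delta} follow for elements of $R^-$ and for $a\in R^+$. Thus $w\colon R^-\to E(R)$ is $R^+$-linear.

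\medskip\noindent\textbf{Step 4: Linearity over $R^-$.}
We now have an $R^+$-linear map $w$ on $I=I^+\oplus R^-$, and $\delta(R^n)\subset R^{\ell n}$. Let $a\in R^-$. If $x\in I^+$, then \eqref{eq:symm} gives $a\cdot w(x)=x\cdot w(a)=w(ax)$. If $x\in R^-$, then $a\cdot w(x)$ and $w(ax)$ both lie in $E(R^+)$ and have the same first coordinate, so they are equal. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Divided powers at the prime two}\label{sec:two}

Let $\ell=2$ and $\cB=\cA(A,\Z/2)$. We define an algebra $\cB'$ with an exterior basis and a morphism $f\colon\cB\to\cB'$ as follows.
\begin{itemize}
\item If $p\neq2$, then $H^*(\cB)=H^*(A,\F_2)[\tau]$, and any basis of $H^1(A,\F_2)$ is an exterior basis. We take $\cB'=\cB$ and $f=\mathrm{id}$.
\item If $p=2$, we take the natural map to $\cB'=\cB_\dR$, with the basis of Proposition~\ref{prop:monomial}.
\end{itemize}
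Let $x\in H^m(\cB)$ with $m\geq2$. We call $s\in\cT(x)$ \emph{normalized} if $f(s)=\sigma(f(x))$.

\begin{proposition}\label{prop:normalized}
Every $x\in H^m(\cB)$ with $m\geq2$ admits a normalized element of $\cT(x)$. Two normalized elements differ by a class whose Bockstein is zero.
\end{proposition}

\begin{proof}
There is nothing to prove unless $p=2$. By Proposition~\ref{prop:limit}, the space of paths from $x^2$ to $0$ in the underlying space of $\cB[2m]$ is the homotopy limit of the corresponding path spaces for the four algebras in \eqref{eq:diagram}. The diagram has no composable arrows. So a point of this homotopy limit is given by a path for $\cB_F$, a path for $\cB_G$, and homotopies between their images in $\cB_\dR$ and in $\cB_\Hdg$. There is no further condition.

Let $x_F,x_G,x_\dR,x_\Hdg$ be the images of $x$. Choose paths representing $\sigma(x_F)$ and $\sigma(x_G)$. By Propositions~\ref{prop:monomial} and~\ref{prop:exterior}(3), both map to $\sigma(x_\dR)$ in $\cT(x_\dR)$, and both map to $\sigma(x_\Hdg)$ in $\cT(x_\Hdg)$. So the required homotopies exist, and we obtain a normalized element.

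Two normalized elements differ by a class in the kernel of $H^{2m-1}(\cB)\to H^{2m-1}(\cB_\dR)$. By Proposition~\ref{prop:lift}, applied in each weight, this class lifts to integral coefficients.
\end{proof}

\begin{proposition}\label{prop:two}
If $\ell=2$, then $R$ has divided powers.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:half} to $\cA=\cA(A,\Lambda)$. For $x\in R^n$ with $n\geq1$, choose a normalized $s\in\cT(\bar x)$. Let $\delta(x)\in R^{2n}$ be the component of weight $2n$ of $\delta(x,s)$. It is independent of $s$ by Proposition~\ref{prop:normalized}.

By Proposition~\ref{prop:exterior}, if $s$ and $t$ are normalized, then so are $s\oplus t$ and $\bar z\cdot s$ for homogeneous $z\in R$. Lemma~\ref{lem:half} now gives
\[
2\delta(x)=x^2,\qquad\delta(x+y)=\delta(x)+\delta(y)+xy,\qquad\delta(zx)=z^2\delta(x)
\]
for $x,y\in R^n$ and homogeneous $z$. Thus $w(x)=(x,-\delta(x))$ defines additive maps $R^n\to E(R)$ which commute with multiplication by homogeneous elements. Their sum is an $R$-linear map $I\to E(R)$, and Lemma~\ref{lem:criterion} applies.
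\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Lambda=\Z_p$, Propositions~\ref{prop:odd} and~\ref{prop:two} give the second assertion. For $\Lambda=\Z_{(\ell)}$, they show that every localization of $\CH^*_\et(A)$ has divided powers. The first assertion follows by Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1) we have $x^r=r!\,\gamma_r(x)$. For (2), a class $x\in H^a(A,\nu(b))$ has degree $a+b$ in $\cB$, and $\cT(x)$ is nonempty by Proposition~\ref{prop:normalized}. For (3) send $L$ to $\sum_r\gamma_r(c_1(L))$. The sum is finite, because for $r>\dim A$ both $\CH^r_\et(A)\otimes\Q$ and $H^{2r-1}(A,\Q/\Z(r))$ vanish. The Fourier kernel is the Chern character of the Poincar\'e bundle.
\end{proof}

\subsection{Separably closed ground fields}\label{sec:imperfect}

We now prove Theorem~\ref{thm:imperfect}. Over an imperfect field, $\nu(n)$ is a subsheaf of the absolute differentials $\Omega^n_{A/\F_p}$, and we show that $c_1(L)^p$ is nonzero in their cohomology. For $p=2$ the computation is similar in spirit to Zharkov's treatment of the tropical Ceresa cycle \cite{Zharkov}.

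Consider the fine moduli scheme over $\bar\F_p$ of principally polarized abelian varieties of dimension $g$ with a level structure prime to $p$. It is smooth of dimension $g(g+1)/2$, and the matrix coefficients of the Kodaira--Spencer map generate its cotangent sheaf \cite[Chapter III, \S9]{FC}. Choose a connected component which contains an ordinary point. Let $K$ be a separable closure of its function field and let $A/K$ be the generic member, which is ordinary. The line bundles inducing the polarization are parametrized by a torsor under $\hat A$, so there is such a line bundle $L$ over $K$.

Put $\omega=H^0(A,\Omega^1_{A/K})$ and $\Omega^1_K=\Omega^1_{K/\F_p}$. We have an exact sequence
\begin{equation}\label{eq:absolute}
0\to\Omega^1_K\otimes\cO_A\to\Omega^1_{A/\F_p}\to\omega\otimes\cO_A\to0 .
\end{equation}
The iterates $A^{(p^r)}\to A$ of the Verschiebung are \'etale. Their limit $\tilde A\to A$ is a Galois cover with group $\Gamma\cong\Z_p^g$. The Verschiebung is dual to the Frobenius, so it induces zero on $H^1(A,\cO)$, and hence on $H^i(A,\cO)$ for all $i>0$. Therefore $R\Gamma(\tilde A,\cO)=K$.

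It follows that \eqref{eq:absolute} splits on $\tilde A$. The $\Gamma$-module $N=H^0(\tilde A,\Omega^1_{\tilde A/\F_p})$ is an extension
\[
0\to\Omega^1_K\to N\to\omega\to0
\]
of trivial modules, and $\Omega^j_{\tilde A/\F_p}=\bigwedge^jN\otimes\cO$. The Hochschild--Serre spectral sequence gives multiplicative isomorphisms
\[
H^i(A,\Omega^j_{A/\F_p})\cong H^i\big(\Gamma,{\textstyle\bigwedge^j}N\big).
\]
Let $c\colon\Gamma\to N$ be a cocycle representing $c_1(L)$. Choose a basis $t_0,\dots,t_{g-1}$ of $\Gamma$ and put
\[
w_i=c(t_i)\in N,\qquad q_{ij}=(t_i-1)w_j\in\Omega^1_K .
\]

\begin{lemma}\label{lem:basis}
We have $q_{ij}=q_{ji}$. The $w_i$ and the $q_{ij}$ with $i\leq j$ form a basis of $N$.
\end{lemma}

\begin{proof}
The symmetry follows from $w_i+t_iw_j=c(t_it_j)=w_j+t_jw_i$. The class of $L$ in $H^1(A,\cO)\otimes\omega=\mathrm{Hom}(\Gamma,\omega)$ is, up to sign, the differential of the polarization \cite[\S13]{Mumford}. It is therefore nondegenerate, so the $w_i$ map to a basis of $\omega$. The connecting map $\omega\to H^1(\Gamma,\Omega^1_K)$ is the Kodaira--Spencer map, and its matrix is $(q_{ij})$. Hence the $q_{ij}$ span $\Omega^1_K$, which has dimension $g(g+1)/2$.
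\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imperfect}]
Let $J=\{1,\dots,2p-2\}$ and write $q_j=q_{0j}$ for $j\in J$. Let $\Gamma'\subset\Gamma$ be the free abelian group on $t_0$ and the $t_j$ with $j\in J$. Let $N'$ be the quotient of $N$ by all vectors of the basis of Lemma~\ref{lem:basis} other than $w_0$ and the $w_j,q_j$ with $j\in J$. It is a $\Gamma'$-module in which
\[
t_0w_j=w_j+q_j,\qquad t_jw_0=w_0+q_j\qquad(j\in J),
\]
and in all other cases the generators fix the basis vectors. We show that $c^p$ is nonzero in $H^p(\Gamma',\bigwedge^pN')$.

Antisymmetrization on the generators $t_i$ is a chain map from the inhomogeneous cochains to the Koszul complex
\[
{\textstyle\bigwedge}(\chi_0,\dots,\chi_{2p-2})\otimes{\textstyle\bigwedge^p}N',\qquad d=\sum_i\chi_i\otimes(t_i-1).
\]

\medskip\noindent\textbf{Step 1: The image of $c^p$.}
Up to a global sign, $c^p$ is the cochain
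\[
(g_1,\dots,g_p)\mapsto c(g_1)\wedge g_1c(g_2)\wedge\dots\wedge g_1\cdots g_{p-1}c(g_p).
\]
The signs of the antisymmetrization cancel against those of reordering the wedge product. So the image is $\xi=\sum_{|S|=p}\chi_S\otimes\xi_S$ with
\[
\xi_S=\sum_{\prec}\ \bigwedge_{i\in S}\Big(w_i+\sum_{l\prec i}q_{li}\Big).
\]
Here $\prec$ runs through the total orders of $S$, and the factors are taken in their natural order.

If $0\notin S$, then $\xi_S=p!\,w_S=0$. Let $S=\{0\}\sqcup S'$. A summand depends only on the set $U\subset S'$ of predecessors of $0$. Its factor of index $j$ is $w_j$ for $j\in U$, and it is $w_j+q_j$ for $j\in S'\setminus U$. The number of orders with a given $U$ is
\[
|U|!\,(p-1-|U|)!\equiv(-1)^{|U|+1}\pmod p .
\]
Hence the terms of $\xi_S$ which contain $w_0$ add up to
\begin{equation}\label{eq:w0}
-w_0\wedge\bigwedge_{j\in S'}\big((w_j+q_j)-w_j\big)=-w_0\wedge q_{S'}\neq0 .
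\end{equation}

\medskip\noindent\textbf{Step 2: $\xi$ is not a coboundary.}
Suppose that $\xi=d\zeta$. Write the sum of the terms of $\zeta$ which contain $w_0$ but not $\chi_0$ as $w_0\wedge\zeta'$. The element $\zeta'$ has degree $p-1$ in the $\chi_j$, and total degree $p-1$ in the $w_j$ and $q_j$, where $j\in J$. Let $\eta$ be the operator $\sum_{j\in J}\chi_j\otimes q_j$.

The terms of $d\zeta$ containing neither $\chi_0$ nor $w_0$ add up to $\eta\zeta'$. So $\eta\zeta'=0$ by Step 1. Expand $\zeta'$ in monomials in the $w_j$. The coefficient of a nonconstant monomial is killed by $\eta$ and has degree at most $p-2$ in the $q_j$. It vanishes by Lemma~\ref{lem:Lefschetz}. Thus $\zeta'$ involves no $w_j$, and $(t_0-1)\zeta'=0$.

The terms of $d\zeta$ containing both $\chi_0$ and $w_0$ add up to $(\chi_0\otimes w_0)(t_0-1)\zeta'=0$. This contradicts \eqref{eq:w0}.

\medskip
We conclude that $c_1(L)^p$ is nonzero in $H^p(A,\Omega^p_{A/\F_p})$, and hence in $H^p(A,\nu(p))$. The scheme $A$ is a limit of smooth $\bar\F_p$-schemes along affine \'etale maps, so \eqref{eq:GL} holds for it. This gives the last assertion of the theorem.
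\end{proof}

\appendix
\section{A Lefschetz property in low degrees}

The following lemma is a special case of Wilson's computation of the $p$-ranks of inclusion matrices \cite{Wilson}. We include a direct proof.

\begin{lemma}\label{lem:Lefschetz}
Let $K$ be a field of characteristic $p$, let $J$ be a set with $2p-2$ elements and let $0\leq s\leq p-2$. Then the operator $\eta=\sum_{j\in J}\chi_j\otimes q_j$ is injective on
\[
{\textstyle\bigwedge^{p-1}}(\chi_j)_{j\in J}\otimes{\textstyle\bigwedge^{s}}(q_j)_{j\in J}.
\]
\end{lemma}

\begin{proof}
The operators $y_j=\chi_j\otimes q_j$ commute and have square zero. Sort the monomials $\chi_P\otimes q_{P'}$ according to the pair $(P\setminus P',P'\setminus P)$. This decomposition is respected by $\eta$. Each summand is the part of degree $r=|P\cap P'|$ of a ring $K[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$, on which $\eta$ acts as $y_1+\dots+y_m$. Here $r\leq p-2$ and
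\[
m=(2p-2)-(p-1+s-2r)\geq2r+1 .
\]

Let $\sum_{|U|=r}f_Uy_U$ lie in the kernel. Then $\sum_{U\subset U'}f_U=0$ for every set $U'$ with $r+1$ elements. Fix $U_0$ with $r$ elements, and choose $U_1$ with $r+1$ elements disjoint from $U_0$. Let $\Sigma_i$ be the sum of the $f_U$ with $U\subset U_0\cup U_1$ and $|U\cap U_0|=i$, so that $\Sigma_{-1}=0$. Adding the equations for all $U'\subset U_0\cup U_1$ with $|U'\cap U_0|=i$ gives
\[
(i+1)\Sigma_i+(r-i+1)\Sigma_{i-1}=0\qquad(0\leq i\leq r).
\]
Since $r+1<p$, all $\Sigma_i$ vanish. In particular $f_{U_0}=\Sigma_r=0$.
\end{proof}

\end{document}
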